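\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{df}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{teo}{Theorem}
\newtheorem{cor}{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Arc}{\operatorname{Arc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\w}{\mathrm{w}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}

\begin{document}
\title{Connected components of the space of holomorphic arcs on a surface singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the normal surface singularities on which a holomorphic disk is determined, up to
deformation, by the homotopy class of its boundary. They are the quotient singularities, the cusps
and the singularities resolved by one smooth curve. This settles the problem of Koll\'ar and
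N\'emethi on long arcs.
\end{abstract}

\section{Introduction}

The Nash problem asks for the irreducible components of the space of formal arcs through the
singular locus of a variety. For complex surfaces it was solved in \cite{FP1}. One of its main
difficulties is that a small deformation of an arc may return to the singular point several times.
These returns are visible in the spaces of holomorphic arcs studied by Koll\'ar and N\'emethi \cite{KN}.

Let $(X,0)$ be a normal surface singularity. A holomorphic disk in $X$ whose boundary avoids $0$
defines a conjugacy class in the fundamental group of the link, its winding class. By \cite{KN}, the
winding class separates the connected components of the space of \emph{short} arcs, that is, of disks
which pass through $0$ only at their center. Koll\'ar and N\'emethi asked whether this remains true
for \emph{long} arcs, which may pass through $0$ any number of times (see also
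\cite[Problem 14]{FP2}). As far as we know the question has remained open.

The purpose of this paper is to answer it for every normal surface singularity. The answer is
positive for quotient singularities, for cusps and for singularities resolved by one smooth curve.
It is negative for all the others. If in addition the fundamental group is not virtually solvable, as
for $x^2+y^3+z^7=0$, then the number of components with a common winding class is unbounded.

For cusps we use the same covering as Col\c toiu and Joi\c ta \cite{CJ}. They unfold a cycle of rational
curves into an infinite string in a covering of a 1-convex surface. Then they construct disks which
stay near this string and cross prescribed, arbitrarily distant, components of it. Their aim is to
disprove a convexity property. We consider disks crossing an arbitrary exceptional curve, and we ask
whether the crossing points can be made to collide. Along a string they always can. When the unfolded
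curve branches, we can place them so that they never do.

Some other ideas are borrowed as well. Producing disks from products of conjugates of meridians goes
back to Rudolph \cite{Ru}, and deforming them through thin compact sets appears in \cite{DP}. The
identity (\ref{id}) below is modelled on Milnor's plane curve that bounds two different immersed
disks, and on Blank's treatment of such curves by words (see \cite{Poe}). Lemma \ref{action} is close
to the group theory behind the theorem of \cite{KN} on short arcs. Corollary \ref{avoid} is a form of
the disk theorem of Col\c toiu and Tib\u ar \cite{CT}.

\section{Preliminaries}

Throughout, $\Delta$ is the open unit disk and $(X,0)$ is a normal surface singularity, represented by
its intersection with a small open ball in a local embedding. We put $X^*=X\setminus\{0\}$. It has
the homotopy type of the link $L$, and we write $G=\pi_1(X^*)$.

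\begin{df}
An arc is a holomorphic map $\f$ from a neighborhood of $\overline\Delta$ to $X$ such that
$\f(\partial\Delta)\subset X^*$. The points of $\overline\Delta$ mapped to $0$ are its singular times.
The arc is short if the origin is its only singular time. The space of all arcs, with the topology of
uniform convergence on $\overline\Delta$, is denoted by $\Arc(X)$.
\end{df}

The loop $\f|_{\partial\Delta}$ defines a conjugacy class in $G$, the \emph{winding class} of $\f$.
This gives the winding number map
$$\w:\pi_0(\Arc(X))\to G/\text{conjugation}.$$
Our results hold whether $\pi_0$ denotes connected components or path components. For short arcs
one has the following theorem of \cite{KN}, which we shall not use.

\begin{teo}
Two short arcs with the same winding class lie in the same component of the space of short arcs.
\end{teo}

The next statement is a special case of the main result of \cite{Po}. The local approximation
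required there is provided by Mergelyan's theorem.

\begin{teo}\label{pol}
Let $K\subset\C$ be a compact set with connected complement and let $Y$ be a complex manifold. If
$f:K\to Y$ is continuous, and holomorphic on the interior of $K$, then its graph has a Stein
neighborhood in $\C\times Y$.
\end{teo}

We fix a resolution $\pi:Y\to X$ whose exceptional curve $E=\bigcup E_i$ has smooth components and
normal crossings, with as few components as possible. We identify $Y\setminus E$ with $X^*$. Every arc
lifts uniquely to $Y$. The singularity is a \emph{cusp} if $E$ is a cycle of rational curves.

\begin{df}
A meridian is an element of $G$ conjugate to the boundary of a small disk transversal to $E$ at a
smooth point. We denote by $\Sigma\subset G$ the union of the winding classes of all short arcs.
\end{df}

If the lift of a short arc meets $E_i$ and $E_j$ with multiplicities $n_i,n_j\geq0$, its class is
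$m_i^{n_i}m_j^{n_j}$, where $m_i,m_j$ are commuting meridians of these curves.

We recall the structure of $G$ (see \cite{Mu}, \cite{Ne}, \cite{Sc}). A component $E_v$ is a
\emph{node} if it has positive genus or meets the rest of $E$ in at least three points. If there is no
node, $X$ is a cyclic quotient singularity or a cusp. Otherwise the remaining components form chains
of rational curves. A chain is a \emph{leg} if one of its ends is attached to a node, and a
\emph{bridge} if both are. A point where two nodes meet counts as an empty bridge. We write $h_v$ for
a meridian of the node $E_v$, and $s_i=-E_i^2$.

The meridians of a chain and of the adjacent nodes can be chosen to commute. In additive notation
they satisfy
\begin{equation}\label{rec}
s_jm_j=m_{j-1}+m_{j+1},
\end{equation}
where one term is omitted at the free end of a leg. We shall use three facts.

\medskip\noindent
1) On a leg all $s_j\geq2$. Hence its meridians are positive powers of the meridian $q$ of its last
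curve, and $q^\alpha=h_v$ for an integer $\alpha\geq2$.

\noindent
2) On a bridge from $E_v$ to $E_{v'}$ the meridians lie in the group $\Z^2$ of a torus. There $h_v$ and
$h_{v'}$ are linearly independent, and the other meridians of the bridge are combinations of them with
positive rational coefficients. This follows from (\ref{rec}), since the matrix of these equations has
an inverse with positive entries.

\noindent
3) Cutting $L$ along one torus for each bridge leaves one Seifert piece for each node $E_v$. Its
regular fibre is $h_v$. Its base orbifold $B_v$ is $E_v$, with a disk removed for each end of a bridge
and with a cone point of order $\alpha$ for each leg. If there is no bridge, the Euler number of $L$
is not zero. If $B_v$ is closed and spherical, then $G$ is finite and $X$ is a quotient singularity
\cite{Br}. In all other cases the group of the piece injects into $G$, and it is a central extension
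of $\pi_1^{orb}(B_v)$ by $\langle h_v\rangle\cong\Z$.

\medskip
If there is a bridge, every $B_v$ has negative Euler characteristic, unless it is a disk with two
cone points of order $2$. In that case we call the node \emph{special}. Consequently, if $X$ is
neither a quotient singularity nor a cusp, and $E$ is not a smooth irreducible curve, then exactly one
of the following holds:

\medskip\noindent
I) there is no bridge, there is a leg, and $B_v$ is hyperbolic;

\noindent
II) there is a bridge, and some node is not special;

\noindent
III) there is no bridge, there is a leg, and $B_v$ is Euclidean;

\noindent
IV) there are exactly two nodes, both special, joined by a bridge.

\medskip\noindent
The group $G$ is virtually solvable in cases III and IV, and it is not in cases I and II.

\section{The Results}

\begin{teo}\label{main}
Let $(X,0)$ be a normal surface singularity.

\noindent
a) The image of $\w$ consists of the classes of the products of meridians, the empty product included.

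\noindent
b) The map $\w$ is injective if and only if $X$ is a quotient singularity, or $X$ is a cusp, or $E$ is
a smooth irreducible curve.

\noindent
c) In cases I and II, for every $r$ some fibre of $\w$ has at least $r$ elements. In cases III and IV
the fibre over the trivial class has at least two elements.
\end{teo}

Let us first explain how the proof works. An arc with $k$ singular times writes its winding class as
a product of $k$ elements of $\Sigma$, and every product of meridians arises from an arc. During a
deformation the singular times move, split and collide. For the three classes of singularities in b)
we make all of them collide, and we reach a standard arc which depends only on the winding class.

In cases I and II we prevent both splitting and collision. We give each singular time a positive
weight, in such a way that the total weight cannot increase under a small deformation. A singular
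time of the least possible weight cannot split. Singular times can collide only if a loop around them
has its class in $\Sigma$. This does not happen when their meridians are far apart for an action of
$G$ on a tree or on the hyperbolic plane. The extent to which they are far apart is then a
deformation invariant, and we shall see that the winding class does not determine it. In cases III
and IV it is enough to write $1$ as a nonempty product of meridians.

\bigskip\noindent
{\bf Step 1.} We construct arcs with prescribed crossings of $E$, and we prove a).

By a \emph{bouquet} we mean a compact set $K\subset\C$ made of disjoint closed disks
$D_1,\dots,D_k$, $k\geq1$, and of smooth simple paths joining a point $t_0$ outside the disks to each
$\partial D_j$. The paths meet each other only at $t_0$ and meet the disks only at their end points.
Let $\mathcal A(K)$ be the space of continuous maps $f:K\to Y$ which are holomorphic on the interior
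$K^\circ$ and satisfy $f^{-1}(E)\subset K^\circ$, with the uniform topology.

Suppose that $g$ is holomorphic near $K$ and $g|_K\in\mathcal A(K)$. Choose a Jordan domain
$\Omega\supset K$ with real analytic boundary, so small that $g$ is holomorphic near $\overline\Omega$
and $g^{-1}(E)\cap\overline\Omega\subset K^\circ$. If $\theta:\Delta\to\Omega$ is conformal, then
$\pi\circ g\circ\theta$ is an arc. We denote its path component by $[g]$.

This component does not depend on $\theta$, because ${\rm Aut}(\Delta)$ is connected. It does not
depend on $\Omega$ either. Indeed, any two choices contain the closure of a third. The ring between two
nested choices is conformally an annulus, so it is swept out by a continuous family of analytic Jordan
curves. By Rad\'o's theorem \cite[Theorem 2.11]{Pom} the corresponding normalized conformal maps vary
continuously on $\overline\Delta$.

\begin{lem}\label{flex}
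The restrictions of such maps $g$ are dense in $\mathcal A(K)$, and $g\mapsto[g]$ extends to a locally
constant map $f\mapsto[f]$ on $\mathcal A(K)$.
\end{lem}

\begin{proof}
Fix $f\in\mathcal A(K)$. By Theorem \ref{pol} its graph has a Stein neighborhood $S$. Let
$\iota:S\to\C^m$ be a closed embedding. Let $\rho$ be a holomorphic retraction of a neighborhood of
$\iota(S)$ onto $\iota(S)\cong S$, followed by the projection to $Y$. By Mergelyan's theorem
$\iota(t,f(t))$ is a uniform limit on $K$ of polynomial maps $P$. The maps $\rho\circ P$ then
approximate $f$.

If $g$ and $g'$ are holomorphic near $K$ and close enough to $f$ on $K$, put
$$g_\sigma(t)=\rho\big((1-\sigma)\,\iota(t,g(t))+\sigma\,\iota(t,g'(t))\big),\qquad 0\leq\sigma\leq1.$$
These maps are holomorphic on a fixed neighborhood of $K$ and close to $f$ on $K$. By compactness they
all avoid $E$ on a fixed neighborhood of $K\setminus K^\circ$. One domain $\Omega$ therefore serves for
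all $\sigma$, and $[g]=[g']$. We define $[f]$ to be this common value.
\end{proof}

\begin{cor}\label{real}
Let $x_1,\dots,x_k\in G$ be meridians of the curves $E_{i_1},\dots,E_{i_k}$. There is an arc $\f$ with
exactly $k$ singular times $t_1,\dots,t_k$, whose lift crosses $E$ transversally at $t_j$, at a smooth
point lying on $E_{i_j}$. Moreover $\f$ maps standard generators of
$\pi_1(\overline\Delta\setminus\{t_1,\dots,t_k\})$ to $x_1,\dots,x_k$, up to a simultaneous
conjugation. In particular its winding class is that of $x_1\cdots x_k$.
\end{cor}

\begin{proof}
Take a bouquet with $k$ disks, numbered in cyclic order. Map $D_j$ onto a small disk transversal to
$E_{i_j}$. Map the $j$-th path into $Y\setminus E$ so that the loop which follows it, goes around
$\partial D_j$ and comes back represents $x_j$. By Hurwitz's theorem a close holomorphic approximation
$g$ still has exactly one transversal crossing in each $D_j$. The arc $\pi\circ g\circ\theta$ has the
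required properties.
\end{proof}

The winding class of any arc is a product of elements of $\Sigma$, one for each singular time, and
these are products of meridians. Constant arcs have trivial class. So Corollary \ref{real} proves a).

\begin{cor}\label{push}
Every arc can be joined by a path in $\Arc(X)$ to an arc with values in a given neighborhood of $0$.
\end{cor}

\begin{proof}
An arc $\f$ without singular times is joined to a constant by $\f(\sigma t)$, and $X^*$ is connected.
Otherwise choose a bouquet $K\subset\Delta$ whose disks are centered at the singular times, and are
mapped by $\f$ into a very small closed ball $B$ around $0$. By the conic structure of $X$ there is a
strong deformation retraction of $X^*$ onto $X^*\cap B$. It moves the lift of $\f|_K$ within
$\mathcal A(K)$ to a map with values in $\pi^{-1}(X\cap B)$. Now apply Lemma \ref{flex}.
\end{proof}

\bigskip\noindent
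{\bf Step 2.} We show that $\w$ is injective for the three classes of singularities in b).

\medskip\noindent
$\bullet$ \emph{Cusps.} Here we use the covering in which the cycle becomes an infinite string, as in
\cite{CJ}. It has the following description (see \cite{Hi}, \cite{La}, \cite[Chapter 4]{Od}). There
are a lattice $\Lambda\cong\Z^2$, an element $A\in SL(\Lambda)$ with distinct positive eigenvalues, and
coordinates $y_1,y_2$ on $\Lambda\otimes\R$ diagonalizing $A$, with the properties below. Put
$$C=\{y_1>0,\ y_2>0\},\qquad C_R=\{y\in C:y_1y_2>R\},$$
$$\mathcal T_R=\{x\in\Lambda\otimes\C^*:-\log|x|\in C_R\}.$$
For large $R$ the sets $W_R=\mathcal T_R/\langle A\rangle\cup\{0\}$ form a basis of neighborhoods of
$0$ in $X$, and $G=\Lambda\rtimes\langle A\rangle$. A resolution of $W_R$ has an infinite cyclic
covering, which is the union of $\mathcal T_R$ and of the string of toric curves of a fan with support
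$C\cup\{0\}$.

By Corollary \ref{push} we may assume that the arc $\f$ has values in $W_R$. It lifts to this covering.
Away from its singular times $t_j$ the lift has the form
$$x(t)=e^{\psi(t)}\prod_j\Big(\frac{t-t_j}2\Big)^{v_j},$$
where $v_j\in C\cap\Lambda$ and $\psi$ is a holomorphic map to $\Lambda\otimes\C$. Thus
$$-\log|x(t)|=-{\rm Re}\,\psi(t)+\sum_jv_j\log\frac2{|t-t_j|},$$
and the logarithms on the right are positive on $\overline\Delta$. Note that $C_R$ is convex and
$C_R+C\subset C_R$.

We first subtract from $\psi$ an increasing multiple of a vector of $C$, until
$-{\rm Re}\,\psi(\overline\Delta)\subset C_R$. Then we move all $t_j$ linearly to $0$, and $\psi$
linearly to any constant $\psi_0$ with $-{\rm Re}\,\psi_0\in C_R$. All the intermediate maps take
values in $\mathcal T_R$. Their projections to $X$ tend to $0$ at the points $t_j$, so they are arcs.
They vary continuously on $\partial\Delta$, hence on $\overline\Delta$ by the maximum principle. We end
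with the projection of $e^{\psi_0}(t/2)^v$, where $v=\sum v_j$. Its component depends only on the
$A$-orbit of $v$, and this orbit is the winding class of $\f$.

\medskip\noindent
$\bullet$ \emph{Quotient singularities.} By Corollary \ref{push} we may work in $B/G$, where
$G\subset U(2)$ acts freely on $\C^2\setminus\{0\}$ and $B$ is a ball. Embed $\C^2/G$ in $\C^m$ by
homogeneous invariants of degrees $d_1,\dots,d_m$.

The monodromy of an arc $\f$ defines a $G$-covering $p:\mathcal C\to\C$, branched only over the
singular times. Here $\mathcal C$ is a smooth affine curve, possibly disconnected. The arc lifts to an
equivariant holomorphic map $F$ from a neighborhood of $p^{-1}(\overline\Delta)$ to $B$. By the
Oka--Weil theorem and averaging, we approximate $F$ by an equivariant regular map
$F':\mathcal C\to\C^2$. The equivariant regular maps form a finitely generated $\C[t]$-module, and the
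values of its generators span $\C^2$ at each unramified point. Since $\dim\mathcal C<2$, after adding a
small generic linear combination of the generators we may assume that $F'$ has no zero over
$\{|t|\geq1\}$. The segment from $F$ to $F'$ gives a path of arcs.

So we may assume that $\f=(\f_1,\dots,\f_m)$ is a polynomial map with no zero in $\{|t|\geq1\}$. Let
$\kappa=\max_l(\deg\f_l)/d_l$. As $\sigma$ decreases from $1$ to $0$, the maps
$$t\mapsto\big(\sigma^{\kappa d_l}\f_l(t/\sigma)\big)_{1\leq l\leq m}$$
take values in $\C^2/G$ and have no zero on $\partial\Delta$. They converge to a map
$t\mapsto t^\kappa\xi \bmod G$ with $\xi\in\C^2\setminus\{0\}$. If we first contract $\f$ by a
homothety of $\C^2$, the whole family stays in $B/G$. The winding class is that of the element $g\in G$
with $g\xi=e^{2\pi i\kappa}\xi$.

Let $t^\kappa\xi$ and $t^{\kappa'}\xi'$ define two such arcs with the same winding class. Replacing
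$\xi'$ by a translate, we may assume that they have the same $g$. If $\xi$ and $\xi'$ are linearly
independent, then $(1-\sigma)t^\kappa\xi+\sigma t^{\kappa'}\xi'$ gives a path of arcs between them.
Otherwise we pass through a third such arc, built on an eigenvector of $g$ independent of $\xi$.

\medskip\noindent
$\bullet$ \emph{$E$ is smooth and irreducible.} If $E$ is rational, $X$ is a quotient singularity.
Otherwise $G$ is a central extension of $\pi_1(E)=\pi_1(Y)$ by the infinite cyclic group generated by
the meridian $h$. Suppose that the lift of $\f$ meets $E$ at $t_1,\dots,t_k$ with multiplicities
$n_1,\dots,n_k$. The winding class is $h^n$ with $n=\sum n_j$, so it determines $n$. The arcs with
$n=0$ form one path component. Assume that $n>0$.

By a chart we mean a coordinate unit bidisk in $Y$ in which $E=\{\zeta_2=0\}$. In a fixed chart put
$$F(t)=\Big(0,\ 2^{-n-1}\prod_j(t-t_j)^{n_j}\Big).$$
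Moving the $t_j$ to $0$, we see that the path component of the arc $\pi\circ F$ depends only on $n$.
Choose a bouquet $K\subset\Delta$ with disks $D_j$ centered at $t_j$, each mapped into a chart by the
lift $f$ of $\f|_K$. By Lemma \ref{flex} it suffices to join $f$ to $F|_K$ in $\mathcal A(K)$.

Consider the holomorphic maps from $D_j$ into a given chart which meet $E$ only at $t_j$, with
multiplicity $n_j$. They are the maps $(\zeta_1(t),(t-t_j)^{n_j}e^{u(t)})$, with $(\zeta_1,u)$ in a
convex set. So they form a path connected set, which contains arbitrarily small maps near each point
of $E$ in the chart. Using finitely many charts we can therefore slide $f|_{D_j}$ along any path in
$E$. Each such motion extends to a homotopy in $\mathcal A(K)$, since on the paths of $K$ we only
require continuity.

In this way we arrange that $f=F$ on all the disks and at $t_0$. On the $j$-th path the two maps then
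differ by an element of $G$. Sliding $f|_{D_j}$ around a loop in $E$ changes this element by a lift of
that loop. Multiplying the second coordinate by $e^{2\pi i\sigma}$, $0\leq\sigma\leq1$, changes it by
$h$. These changes generate $G$, so we can make all the differences trivial. Then $f$ is homotopic to
$F|_K$ in $\mathcal A(K)$.

\bigskip\noindent
{\bf Step 3.} From now on $X$ is in one of the cases I--IV. We define the weights and we relate them
to $G$.

The intersection matrix of $E$ is negative definite and $E$ is connected. Hence there is a divisor
$Z=\sum z_iE_i$, with positive integer coefficients, such that $Z\cdot E_i<0$ for the nodes and
$Z\cdot E_i=0$ for the other components. Contract the legs and the bridges \cite{Gr}. The resulting
surface has only cyclic quotient singularities, and $-Z$ is the pull-back of a $\mathbb Q$-Cartier
divisor on it which has positive degree on every exceptional curve. That divisor is ample over a
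neighborhood of $0$. So, after replacing $Z$ by a multiple, there are holomorphic functions
$f_1,\dots,f_s$ near $0\in X$ whose pull-backs generate the ideal $\mathcal O_Y(-Z)$.

The \emph{weight} $\nu(\f,t)$ of a singular time $t$ is the intersection multiplicity at $t$ of the
lift of $\f$ with $Z$. Thus
$$\nu(\f,t)=\min_l{\rm ord}_t(f_l\circ\f)\geq\mu:=\min_iz_i.$$
We fix a meridian $c$ of a component with $z_i=\mu$.

Along a chain the numbers $z_j$ satisfy the equations (\ref{rec}). Together with facts 1) and 2) this
gives the following. If a short arc has class $x$ and weight $\nu$, then for all sufficiently
divisible $N>0$, and up to conjugation,
\begin{equation}\label{power}
x^N=h_v^{\,n}h_{v'}^{\,n'},\qquad N\nu=nz_v+n'z_{v'}.
\end{equation}
Here $n,n'\geq0$ are integers, not both zero, and $v,v'$ are the ends of a bridge. If there is no
bridge the terms with $v'$ are omitted. By facts 2) and 3), $x^N\neq1$. Hence $1\notin\Sigma$.

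\begin{lem}\label{conv}
Let $\f_n\to\f$ in $\Arc(X)$, and let $D_j$ be small disjoint closed disks centered at the singular
times $t_j$ of $\f$. For large $n$ we have:

\noindent
a) on $\overline\Delta\setminus\bigcup D_j^\circ$ the maps $\f_n$ and $\f$ take values in $X^*$ and are
homotopic there;

\noindent
b) each $D_j$ contains a singular time of $\f_n$;

\noindent
c) the weights of the singular times of $\f_n$ in $D_j$ add up to at most $\nu(\f,t_j)$.
\end{lem}

\begin{proof}
Part a) follows from uniform convergence. By a), the class of $\f_n|_{\partial D_j}$ lies in $\Sigma$.
It is therefore nontrivial, which gives b). For c), choose $l$ such that $f_l\circ\f$ vanishes at $t_j$
to order exactly $\nu(\f,t_j)$, and has no other zero in $D_j$. By Hurwitz's theorem $f_l\circ\f_n$ has
$\nu(\f,t_j)$ zeros in $D_j$. At each singular time its order is at least the weight.
\end{proof}

\begin{cor}\label{avoid}
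The arcs without singular times form an open and closed subset of $\Arc(X)$.
\end{cor}

We shall need a computation at a special node $E_v$. Its legs are two $(-2)$-curves, with meridians
$q_1,q_2$. Let $m$ be the meridian of the curve $E_m$ which follows $E_v$ on its bridge, and let $v'$
be the other end of the bridge. Writing $h=h_v$, we have the relations \cite{Mu}
$$q_1^2=q_2^2=h,\qquad q_1q_2m=h^{s_v}.$$
Hence $u=q_1q_2$ lies in the group $\Z^2$ of the bridge, where we use additive notation. We have
$q_1uq_1^{-1}=q_2q_1=2h-u$. So conjugation by $q_1$ fixes $h$ and changes the sign of
$$\delta_v:=u-h=(s_v-1)h-m.$$
Let $\eta$ be the linear form on $\Z^2$ with $\eta(m_j)=z_j$ along the bridge and at its ends. The
coefficient of each leg in $Z$ is $z_v/2$, so $\eta(\delta_v)=(s_v-1)z_v-z_m=-Z\cdot E_v>0$. By fact 2),
the coefficient of $h_{v'}$ in $m$ is positive. It follows that
\begin{equation}\label{delta}
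\delta_v=\beta h_v-\beta'h_{v'}\quad\text{with }\beta,\beta'>0,\qquad\text{and}\qquad\eta(\delta_v)>0.
\end{equation}

Suppose now that $G$ acts by isometries on a geodesic metric space $\M$. For $x\in G$ let
$\tau(x)=\lim_n\dist(o,x^no)/n$, where $o\in\M$. This number does not depend on $o$ and is invariant
under conjugation. We say that $x_1,\dots,x_k\in G$ are \emph{$\lambda$-separated}, for $\lambda>0$, if
each $x_i$ acts nontrivially and there are nonempty sets $U_i\subset\M$, at mutual distances at least
$\lambda$, such that
$$x_i^n(\M\setminus U_i)\subset U_i\quad\text{whenever $x_i^n$ acts nontrivially.}$$

\begin{lem}\label{action}
In cases I and II there is an action of $G$ as above with the following properties:

\noindent
a) $\tau$ vanishes on $\Sigma$;

\noindent
b) three conjugates of $c$, one of them $c$ itself, are $\lambda$-separated for some $\lambda>0$.

\noindent
Moreover, two short arcs with the same winding class have the same weight.
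\end{lem}

\begin{proof}
\emph{Case I.} Let $\M$ be the hyperbolic plane, on which $G$ acts through the cocompact Fuchsian group
$G/\langle h_v\rangle$. Since $h_v$ is central and of infinite order, (\ref{power}) gives a) and the
last assertion.

The smallest $z_i$ occurs at the end of a leg, so $c$ acts as a rotation of order $\alpha\geq2$. Choose
an open half-plane $V$ inside a sector of angle $2\pi/\alpha$ at its center, and put $U=\M\setminus V$.
Then $c^nV\subset U$ whenever $c^n$ acts nontrivially. The pairs of end points of axes of hyperbolic
elements are dense among the pairs of points at infinity. So some hyperbolic $g\in G$ has both end
points in the open arc at infinity of $V$. For large $n$ the half-planes $U$, $g^nU$, $g^{2n}U$ have
disjoint closures in the closed disk. This gives b).

\emph{Case II.} Let $T$ be the Bass--Serre tree of the decomposition in fact 3). It is the graph of
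the nodes and bridges, unfolded in the universal covering of $L$. Each vertex $v$ carries a number
$z_v$ and an element $h_v$, with $gh_vg^{-1}=h_{gv}$. Each edge has stabilizer $\Z^2$.

Suppose that $v$ is not special. The edges at $v$ correspond to the boundary geodesics of the universal
covering of $B_v$. Two of these geodesics have no common nontrivial stabilizing element in
$\pi_1^{orb}(B_v)$. Hence the stabilizers of two distinct edges at $v$ intersect in
$\langle h_v\rangle$. Also, each edge at $v$ has an infinite orbit under the stabilizer of $v$.

Suppose that $v$ is special. It has exactly two neighbors $v'$ and $v''=q_1v'$. They are not special,
since we are not in case IV. The two edges at $v$ have the same stabilizer. Conjugating (\ref{delta})
by $q_1$ we get
$$\beta'(h_{v'}+h_{v''})=2\beta h_v,\qquad\beta'(h_{v''}-h_{v'})=2\delta_v.$$
So $h_{v'}$ and $h_{v''}$ are independent, and $h_v$ lies inside the cone which they span.

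Let $\M$ be the metric tree $T$, but from now on call vertices only the non-special ones. Thus an edge
$\e$ of $\M$ consists of one or two edges of $T$. Its pointwise stabilizer is $\Z^2$, and in it the
elements $h_v,h_{v'}$ of its two ends are independent. Let $C_\e$ be the set of nonzero elements of
$\Z^2$ in the closed cone spanned by $h_v$ and $h_{v'}$. Let $\eta_\e$ be the function on $C_\e$ which
takes the value $z_v$ at $h_v$, for each of the two or three vertices $v$ of $T$ on $\e$, and is linear
between consecutive ones. By (\ref{power}), a short arc of class $x$ and weight $\nu$ satisfies
$x^N\in C_\e$ and $\eta_\e(x^N)=N\nu$ for some $\e$. In particular a) holds.

Let $g\neq1$ fix two distinct edges $\e,\e'$ pointwise. At each interior vertex $v$ of the shortest path
containing them we have $g\in\langle h_v\rangle$. This cannot hold at two adjacent vertices. So $\e$ and
$\e'$ have a common vertex $v$, and $g=h_v^n$. If moreover $g\in C_\e\cap C_{\e'}$, then
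$\eta_\e(g)=nz_v=\eta_{\e'}(g)$. As the functions $\eta_\e$ are permuted by conjugation, the last
assertion of the lemma follows.

The element $c$ fixes a point of $\M$, and $c^N\in C_\e$ for some $\e$. The preceding paragraph, applied
to $c^{nN}$, shows that the union $\Phi$ of the fixed sets of the $c^n$, $n\neq0$, is a bounded subtree.
Choose a vertex $v$ far from $\Phi$, and let $\e_0$ be the edge at $v$ pointing towards $\Phi$. Let $U$
be the closed half-tree which contains $\Phi$ and is cut off at the midpoint of $\e_0$. For $o\notin U$
and $n\neq0$, the midpoint of the segment $[o,c^no]$ is fixed by $c^n$. The complement of $U$ is convex
and misses $\Phi$, so $c^no\in U$. Finally choose $g_1=1,g_2,g_3$ fixing $v$, such that the edges
$g_i\e_0$ are distinct. The sets $g_iU$ show that the elements $g_icg_i^{-1}$ are $1$-separated.
\end{proof}

\bigskip\noindent
{\bf Step 4.} We prove c) in cases I and II.

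For an arc $\f$ we define
$$\ell(\f)=\inf_\gamma\tau(\f\circ\gamma)\in[0,\infty].$$
Here $\gamma$ runs over the closed curves in $\overline\Delta$ which avoid the singular times and have
winding number $1$ around at least two of them. Let $\mathcal U$ be the set of arcs $\f$ such that
$\ell(\f)>0$ and all singular times of $\f$ have weight $\mu$.

\begin{lem}\label{clopen}
The set $\mathcal U$ is open and closed in $\Arc(X)$, and $\ell$ is locally constant on it.
\end{lem}

\begin{proof}
Let $\f_n\to\f$, and use the notation of Lemma \ref{conv}, with $n$ large. We claim that if
$\f\in\mathcal U$ or $\f_n\in\mathcal U$, then each $D_j$ contains exactly one singular time of $\f_n$.
There is at least one, by Lemma \ref{conv} b). If $\f\in\mathcal U$ there is at most one, by Lemma
\ref{conv} c), since all weights are at least $\mu$. If $\f_n\in\mathcal U$ and there were two, the
curve $\partial D_j$ would give $\ell(\f_n)=0$, because the class of $\f_n|_{\partial D_j}$ lies in
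$\Sigma$. This proves the claim.

The singular time of $\f_n$ in $D_j$ has the same local winding class as $t_j$. By Lemma \ref{action}
it has the same weight. The set $\overline\Delta\setminus\bigcup D_j^\circ$ is a deformation retract of
the complement of the singular times, both for $\f$ and for $\f_n$. So Lemma \ref{conv} a) gives
$\ell(\f_n)=\ell(\f)$. Therefore $\f$ and $\f_n$ both belong to $\mathcal U$, and the lemma follows.
\end{proof}

\begin{lem}\label{ping}
Let $x_1,\dots,x_k$ be $\lambda$-separated. If $x$ is a word in them in which two different letters
have exponent sum $1$, then $\tau(x)\geq\lambda$.
\end{lem}

\begin{proof}
View $x$ in the free product of the cyclic groups of isometries generated by the $x_i$. Its image in
the abelianization shows that it is not conjugate into a factor. After conjugation it is therefore a
reduced word, beginning with a power of $x_i$ and ending with a power of $x_j$, where $i\neq j$. Put
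$V=\M\setminus U_j$. Applying the syllables one at a time we get $xV\subset U_i\subset V$, so
$\dist(xV,\M\setminus V)\geq\lambda$. The sets $x^nV$ are nested and $\M$ is geodesic. Hence
\begin{equation}\label{nest}
\dist(x^nV,\M\setminus V)\geq n\lambda\qquad(n\geq1),
\end{equation}
and $\tau(x)\geq\lambda$.
\end{proof}

Let $c,c',c''$ be the conjugates given by Lemma \ref{action}, with sets $U,U',U''$. Put $g=c'c''$ and
$V=\M\setminus U''$. Then $U\subset V$ and $gV\subset U'$. So $g^nU\subset g^nV\subset U'$ for $n\geq1$,
while $U$ is disjoint from $gV$. By (\ref{nest}) the numbers
$$\lambda_n=\dist(U,g^nU),\qquad n\geq1,$$
are positive and tend to infinity. We consider the meridians $c_n=g^ncg^{-n}$, $n\geq0$, and we attach
to $c_n$ the set $g^nU$. Distinct members of this sequence are separated by their sets.

Fix $r$. Choose positive integers $k_1,\dots,k_r$ successively, so that the numbers
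$\tau_j=\tau(c_0c_{k_j})$ satisfy $\lambda_{k_{j+1}}>\tau_j$. By Lemma \ref{ping} we have
\begin{equation}\label{scales}
0<\lambda_{k_1}\leq\tau_1<\lambda_{k_2}\leq\tau_2<\dots<\lambda_{k_r}\leq\tau_r.
\end{equation}
Next choose $4r$ members $a_j,b_j,d_j,d_j'$ $(1\leq j\leq r)$ of the sequence $(c_n)$. We require that
$d_j'$ comes $k_j$ places after $d_j$, and that the sets of any other two chosen members are at
distance greater than $\tau_r$.

Drop the index $j$ for a moment, write $U_a,U_b,U_d,U_{d'}$ for the four sets, and put $p=a^{-1}b$.
Then
\begin{equation}\label{id}
(a^{-1}ba)\,(a^{-1}da)\,(d')\,(b^{-1}ab)=(pdp^{-1})\,(pap^{-1})\,(pd'p^{-1})\,(b),
\end{equation}
since both sides equal $a^{-1}bdad'b^{-1}ab$. All eight factors are conjugates of $c$.

To the factors on the left we attach the sets
$$a^{-1}U_b,\quad a^{-1}U_d,\quad U_{d'},\quad b^{-1}U_a.$$
The first two lie in $U_a$ and the last lies in $U_b$. So their mutual distances are all greater than
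$\tau_r$. To the factors on the right we attach the sets
$$pU_d,\quad pU_a,\quad pU_{d'},\quad U_b.$$
The first three lie in $a^{-1}U_b\subset U_a$. So their mutual distances are greater than $\tau_r$,
except for $\dist(pU_d,pU_{d'})=\lambda_{k_j}$. Each of the eight sets lies in $U_a$, $U_b$ or $U_{d'}$.
Hence sets belonging to different values of $j$ are also at distance greater than $\tau_r$.

For $1\leq j\leq r$ form a list of $4r$ meridians, in $r$ blocks of four. In the $j$-th block take the
factors on the right of (\ref{id}), and in every other block take those on the left. Let $\f_j$ be the
arc which Corollary \ref{real} associates with this list. All its singular times have weight $\mu$. By
(\ref{id}) the arcs $\f_1,\dots,\f_r$ have the same winding class.

The $j$-th list is $\lambda_{k_j}$-separated, so Lemma \ref{ping} gives $\ell(\f_j)\geq\lambda_{k_j}$. On
the other hand, the product of the generators around the first and the third singular time of the
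$j$-th block is mapped to a conjugate of $d_jd_j'$. So $\ell(\f_j)\leq\tau_j$. By (\ref{scales}), the
arcs $\f_j$ belong to $\mathcal U$ and the numbers $\ell(\f_j)$ are distinct. By Lemma \ref{clopen}
these arcs lie in $r$ different connected components of $\Arc(X)$.

\bigskip\noindent
{\bf Step 5.} We prove c) in cases III and IV.

It suffices to write $1$ as a nonempty product of meridians. Corollary \ref{real} then gives an arc
which has trivial winding class and has singular times. By Corollary \ref{avoid} it is not in the
component of the constant arcs.

\medskip\noindent
$\bullet$ \emph{Case III.} Write $h=h_v$. The group $G/\langle h\rangle$ acts on the Euclidean plane as
an orientation preserving crystallographic group. Let $G_0\subset G$ be the preimage of its lattice of
translations. It is the group of a circle bundle over a torus, with nonzero Euler number. So the
commutator defines a nondegenerate pairing on this lattice, with values in $\langle h\rangle$.

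The last meridian $q$ of a leg acts as a rotation of order $\alpha\geq2$. Let $q'$ be a conjugate of $q$
with a different center. Then $u=q^{\alpha-1}q'$ is a product of meridians, and it acts as a nonzero
translation. The $\alpha$ rotated copies of this translation add up to zero. Hence
$$u\cdot(quq^{-1})\cdots(q^{\alpha-1}uq^{1-\alpha})=h^n$$
for some $n\in\Z$. By nondegeneracy, $u$ is conjugate to $uh^{-n'}$ for some $n'>n$. Replacing the first
factor by this conjugate, we find that $h^{n-n'}$ is a product of meridians. Since $h$ is a meridian,
so is $1=h^{n-n'}h^{n'-n}$.

\medskip\noindent
$\bullet$ \emph{Case IV.} Let $v,v'$ be the two nodes. With the notation introduced before
(\ref{delta}), for every $n\in\Z$ we have, in the group $\Z^2$ of the bridge,
$$q_1\cdot(u^nq_1u^{-n})=n(2h_v-u)+h_v-nu=h_v-2n\delta_v.$$
So $h_v\pm2n\delta_v$ are products of two meridians, and likewise $h_{v'}\pm2n\delta_{v'}$.

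The vectors $\delta_v$ and $\delta_{v'}$ are linearly independent. Indeed, by (\ref{delta}) the form
$\eta$ is positive on both, so a factor of proportionality would be positive. But their coordinates
along $h_v$ have opposite signs. Consequently, for large $n$, the origin is interior to the convex hull
of the four vectors $h_v\pm2n\delta_v$, $h_{v'}\pm2n\delta_{v'}$. Some nontrivial combination of them
with nonnegative integer coefficients is then zero. This writes $1$ as a nonempty product of meridians.

\medskip
This completes the proof of c). Part b) follows from c) and Step 2, so Theorem \ref{main} is proved.
\qed

\bigskip\noindent
{\bf Remarks:} 1) If $E$ is a tree of rational curves, in particular if $X$ is a rational singularity,
then $\w$ is injective only when $X$ is a quotient singularity.

\noindent
2) The arcs of Step 4 can be reparametrized so that the origin is a singular time. So in cases I and II
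the fibres remain unbounded if all arcs are required to satisfy $\f(0)=0$.

\end{document}
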